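# Narrowing the homogeneous line of epitaxial T centres at the Stark vertex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Epitaxial T centres in silicon-on-insulator have a homogeneous linewidth of 30 MHz, over a hundred times the lifetime limit. We show theoretically that almost all of the part caused by electric-field noise can be removed in the same material, by biasing the emitter to the vertex of its Stark shift and heralding it at the blue edge of its line. We bound the remaining broadening in terms of the linewidth already measured, without knowing the noise amplitude or the distribution of its rates. For a line initially 1 GHz below the vertex, and isotropic noise no faster than 1 ns, the bound is 0.67 MHz for Gaussian noise and 2.3 MHz for symmetric charge traps of any number and strength. The best values we know for integrated T centres are 5–17 MHz. The total linewidth also contains non-Stark broadening, which has not been measured in these devices.

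---

The silicon T centre combines long-lived spins with emission in the telecom O-band [1]. Its homogeneous linewidth reaches 0.69 MHz in bulk $^{28}$Si, against a lifetime limit of 0.17 MHz [2].

Much of this coherence is lost in nanophotonic devices. Christiansen *et al.* replaced implantation with epitaxial growth and reduced the hole-burning linewidth from 310(80) to 30(10) MHz [3]. They associate the gain with the removal of fast charge fluctuators, and find no comparable gain in slow spectral diffusion. Some implanted devices do better. The data of Ref. [4] correspond to about 17 MHz, Rabi oscillations give a similar bound [5], and recent fits return dephasing rates of 5–30 MHz [6]. Spectral diffusion has been reduced by resonance checks [4,7], above-band light [5,8] and surface passivation [9].

Another route is to make the emitter insensitive to the noise. Operation at a frequency extremum is standard for superconducting qubits [10], where the residual decay has been calculated for specified Gaussian [11,12] and telegraph [13] noise. The same principle governs the spectral diffusion of tin-vacancy centres [14] and of molecules under two-axis field control [15]. The closest T-centre work is that of Zhang *et al.* [5], who show that the spectral-diffusion width follows the slope of the Stark parabola (see also Ref. [16]). These results do not say how narrow the *homogeneous* line can become, because the fast noise in T-centre devices is uncharacterised.

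In this work, we bound that linewidth over a broad class of noise processes, using only one measured hole to constrain their strength. We also show that a resonance check at the edge of the line selects the charge configurations that are insensitive to fast noise. To our knowledge, both results are new. They are analytical, and no experiment or simulation is reported.

## The Stark vertex of a T centre

We use angular frequencies in equations and quote frequencies and linewidths divided by $2\pi$. In a field $\mathbf E$, the transition frequency is

$$\omega=\omega_0-\boldsymbol\mu\cdot\mathbf E-\tfrac12\mathbf E\cdot\alpha\mathbf E=\omega_*-|\mathbf X|^2, \tag{1}$$

where $\mathbf X=(\alpha/2)^{1/2}(\mathbf E+\alpha^{-1}\boldsymbol\mu)$. We call $\mathbf X=0$ the vertex. There the induced dipole cancels the permanent one.

In the mirror plane of the defect, Clear *et al.* measured dipole components of magnitude 3596 and 7519 Hz m/V, and polarisabilities of 0.123 and 0.106 Hz m²/V² [17]. Normal to the plane, the dipole vanishes by symmetry and the polarisability, 0.002(3) Hz m²/V², is consistent with zero. The vertex therefore lies at a field of only 77 kV/m, and 0.32 GHz above the zero-field line.

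We write $\mathbf X=\mathbf S+\mathbf F(t)$. The slow part $\mathbf S$ contains the bias, the built-in field and the spectral diffusion, and is frozen during one excitation cycle. We call $x=|\mathbf S|^2$ the depth below the vertex. The fast part is a finite sum of independent stationary sources,

$$\mathbf F(t)=\sum_j\mathbf f_j\,\xi_j(t),\qquad \langle\xi_j\rangle=0,\qquad \langle\xi_j(t)\xi_j(0)\rangle=e^{-\lambda_j|t|}. \tag{2}$$

The number of sources, the vectors $\mathbf f_j$ and the rates $\lambda_j\le\Lambda$ are arbitrary. We treat two cases:

- **Gaussian noise:** each $\xi_j$ is an Ornstein–Uhlenbeck process. This covers Lorentzian and $1/f$-like spectra.
- **Discrete traps:** each $\xi_j=\pm1$ is a symmetric telegraph process. Weak coupling is not assumed.

All other broadening, including the lifetime, is collected into an independent, bias-independent Lorentzian width $\Gamma_0$.

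A weak-field spectral hole is the autocorrelation of the homogeneous line. Its normalised Fourier transform is

$$H_{\mathbf S}(t)=e^{-\Gamma_0t}\,\big|\langle e^{i\phi(t)}\rangle\big|^2,\qquad \phi(t)=\int_0^t|\mathbf S+\mathbf F(u)|^2\,du. \tag{3}$$

We define the homogeneous linewidth as the inverse of the time at which $H_{\mathbf S}$ first reaches $1/e$. For a Lorentzian line this is the full width at half maximum, or half the hole width, as in Ref. [3].

## Bounds on the homogeneous linewidth

Suppose that a hole has been measured at $\mathbf S=\sqrt D\,\mathbf n$, with $\mathbf n$ a unit vector, and that

$$H_{\mathbf S}(t)\ge e^{-\Gamma t}\quad\text{for }0\le t\le1/\Gamma. \tag{4}$$

A Lorentzian hole of width $2\Gamma$ gives equality, so Ref. [3] supplies $\Gamma=30$ MHz. Any power broadening in that measurement only makes this value conservative.

To describe anisotropy, let $\rho$ be a number such that $\langle|\int_0^t\mathbf F|^2\rangle\le\rho\,\langle(\int_0^t\mathbf n\cdot\mathbf F)^2\rangle$ for $t\le1/\Gamma$. Noise that is isotropic in the plane has $\rho=2$. Set

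$$\eta=\rho\,\Gamma/D,\qquad \eta'=\eta\,(1+\eta^2/2).$$

**Gaussian noise.** Equation (4) implies that, at every depth $x$ and every time $t$,

$$H_{\mathbf S}(t)\ge\exp\!\Big[-\Gamma_0t-\eta'xt(1+\Gamma t)-\frac{\eta'^2}{8}\Big(\Gamma^2t^2+\Gamma t+\frac{\Lambda t}{4}\Big)\Big]. \tag{5}$$

The linewidth is smallest at the vertex, where its value $\Gamma_*$ obeys

$$\boxed{\;0\le\Gamma_*-\Gamma_0\le\frac{\eta'\,\Gamma}{\sqrt8}+\frac{\eta'^2}{8}\Big(\Gamma+\frac{\Lambda}{4}\Big).\;} \tag{6}$$

**Discrete traps.** If $\eta\le0.1$, Eq. (4) implies

$$\boxed{\;0\le\Gamma_*-\Gamma_0\le1.2\,\eta\,\Gamma+\eta^2\,(0.72\,\Gamma+0.09\,\Lambda).\;} \tag{7}$$

The proofs are in Appendices A–C. They keep the quadratic Stark term exactly, make no white-noise approximation, and hold for any number of field components. Equation (6) is nearly optimal: its $\Lambda$ term is attained asymptotically, and its first term is attained within a factor of 1.8.

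Both bounds scale as $\Gamma^2$ to leading order. At fixed $D$, $\rho$ and $\Lambda$, the tenfold gain from epitaxy thus lowers the bound at the vertex at least a hundredfold. Table I gives values for the epitaxial emitter.

| Depth $D$ | Gaussian, $\Lambda^{-1}=1$ ns | Gaussian, 0.1 ns | Traps, 1 ns | Traps, 0.1 ns |
|---|---|---|---|---|
| 0.32 GHz (zero field) | 2.4 | 4.0 | – | – |
| 1 GHz | 0.67 | 0.84 | 2.3 | 2.8 |
| 2 GHz | 0.33 | 0.37 | 1.2 | 1.3 |
| 5 GHz | 0.13 | 0.14 | 0.44 | 0.46 |

**Table I. Residual broadening at the vertex.** Upper bounds on $\Gamma_*-\Gamma_0$ in MHz, for $\Gamma=30$ MHz and $\rho=2$. Using $\Gamma=40$ MHz, the top of the reported error bar, less than doubles each entry.

The depth of the emitter in Ref. [3] has not been reported, but it can be bounded without Stark coefficients. Any blue Stark shift of a line is a lower bound on its initial depth, and Ref. [5] observed 1.81 GHz on neutralising the field around an implanted centre. The line shape also gives a bound. For Gaussian spectral diffusion with standard deviation $\sigma$ and skewness of magnitude $s$, the mean depth satisfies (Appendix D)

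$$D\ge\frac{3\sigma}{2s}. \tag{8}$$

A line about 1 GHz wide ($\sigma=425$ MHz) with $s\le0.6$ therefore lies more than 1 GHz below its vertex. We use $D=1$ GHz and $\sigma=425$ MHz as a benchmark below.

## Preparation of the emitter at the vertex

In this section we set the out-of-plane polarisability to zero. We take the slow field to be Gaussian, and both slow and fast noise to be isotropic in the plane.

The first step is to cancel the mean of $\mathbf S$, which needs two field components. In a [110] waveguide on a (001) wafer, a vertical and a lateral field suffice unless the mirror-plane normal is perpendicular to the waveguide. This covers five of the six mirror planes.

The depth is then exponentially distributed, with mean

$$\bar x=D-\sqrt{D^2-\sigma^2}. \tag{9}$$

The benchmark gives $\bar x=95$ MHz. This corresponds to a field noise of 29 kV/m, close to the median of 25 kV/m inferred in Ref. [5].

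The second step selects small $x$. Consider the Lorentzian regime, $\lambda_j\gg\Gamma$, which corresponds to the line shapes fitted in Ref. [3]. Up to relative corrections of order $\eta^2$, the homogeneous linewidth is then linear in depth (Appendix E):

$$\Gamma(x)=\Gamma_*+2\kappa x,\qquad \kappa=\frac{\Gamma-\Gamma_*}{2D}. \tag{10}$$

An ordinary resonance check [4,7] fixes the frequency and leaves the emitter on a slope of the Stark surface. At the blue edge, the only resonant configurations are those near the vertex, so the same check also selects a narrow homogeneous line.

Deeper configurations can still trigger the check through their broad wings, and they must be included. Let $\Gamma_{\rm edge}$ be the area of the heralded excitation line divided by $\pi$ times its height at the check frequency. This is the equivalent Lorentzian half-width, the quantity read as the linewidth in hole burning. For weak pulses much longer than $1/\Gamma_*$, and $\Gamma_*<\pi\bar x$, Appendix E gives

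$$\Gamma_{\rm edge}\le\Gamma_*\,\frac{(1+\kappa)^4\,(1+2\kappa\ell/\pi)}{1-\Gamma_*/(\pi\bar x)},\qquad \ell=1+\ln\!\Big(1+\frac{2\bar x}{\Gamma_*}\Big). \tag{11}$$

For the benchmark, $\Gamma_{\rm edge}\le1.2\,\Gamma_*$ whenever $\Gamma_*$ lies between 0.17 and 5 MHz. One detected photon is therefore enough.

The edge is also the brightest part of the biased line. The spectral density seen by the check is about $1/(2\bar x)$, compared with about $1/(\sqrt{2\pi}\,\sigma)$ at the unbiased line centre. At equal weak pulse energy, the benchmark check succeeds about five times more often.

Laser pulses themselves move the slow field [4,7]. If each pulse is an Ornstein–Uhlenbeck step of size $A$, it raises the mean depth by at most $2A\bar x$. For $A=0.025$, the value measured at saturation in Ref. [4], this is 4.8 MHz, which adds less than 0.15 MHz to Eq. (10). The same pulse moves the unbiased line by about $\sigma\sqrt{2A}=95$ MHz. Resolving Eq. (11) requires weaker pulses, with $2A\bar x\ll\Gamma_*$.

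## Discussion

We have shown that a measured 30 MHz linewidth leaves room for very little Stark broadening at the vertex. For the benchmark with $\Lambda^{-1}=1$ ns, the total linewidth falls below 17 MHz in both noise models if $\Gamma_0\le14$ MHz. It falls below 5 MHz if $\Gamma_0\le2.7$ MHz. If $\Gamma_0$ takes the bulk value, the total is at most 1.4 MHz for Gaussian noise and 3.0 MHz for traps.

The gain carries over to photon interference. Two independent, identical emitters with decay rate $\gamma$ have indistinguishability $M=\gamma\int_0^\infty H_{\mathbf S}\,dt$. Applying Jensen's inequality to Eq. (5) at the vertex gives

$$M\ge\frac{\gamma}{\Gamma_0}\exp\!\Big[-\frac{\eta'^2}{8}\Big(\frac{2\Gamma^2}{\Gamma_0^2}+\frac{\Gamma+\Lambda/4}{\Gamma_0}\Big)\Big].$$

For the demonstrated cavity-enhanced lifetime of 62 ns quoted in Ref. [5], the benchmark gives $M\ge0.87\,\gamma/\Gamma_0$. The same cavity with 30 MHz of dephasing gives $M\approx0.08$.

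These results fall short of an experimental record, and they rest on the following conditions.

- **The floor $\Gamma_0$ is unknown.** It includes strain, magnetic noise and the field gradients of nearby charges, none of which the vertex removes.
- **$D$, $\rho$ and $\Lambda$ have not been measured** for the emitter of Ref. [3].
- **The noise class is restricted.** It excludes rare strong events, such as carrier collisions, and assumes that slow and fast noise can be separated.
- **The bias must not change the noise.** Ref. [5] finds no systematic change in the slow noise. We know of no such test for the fast noise.

Equation (10) can be tested on existing samples without electrodes. The hole should narrow linearly as the pump moves to the blue side of a single-emitter line. For the benchmark, a shift of 0.5 GHz would remove half of the Stark broadening. A constant hole width would instead show that uniform-field noise of this kind is not the limit. If the slope is found, the buried contact layers proposed in Ref. [3] would supply one of the two bias fields.

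## Appendix A: Variance of the optical phase

We first show that the noise strength at one time $t_0$ controls the phase variance at all times. Appendices B and C then bound that strength from the measured hole.

Define

$$h(\lambda,t)=\int_0^t\!\!\int_0^te^{-\lambda|u-w|}\,du\,dw=\frac{2(\lambda t-1+e^{-\lambda t})}{\lambda^2},\qquad v(t)=\sum_j|\mathbf f_j|^2h(\lambda_j,t).$$

The parts of $\phi$ that are linear and quadratic in $\mathbf F$ are uncorrelated, because the noise is symmetric under a change of sign. The variance of $\phi$ is thus $V=V_1+V_2$, with

$$V_1=4\sum_j(\mathbf S\cdot\mathbf f_j)^2h(\lambda_j,t),\qquad V_2=2\sum_{i,j}(\mathbf f_i\cdot\mathbf f_j)^2h(\lambda_i+\lambda_j,t). \tag{A1}$$

For traps the terms $i=j$ are absent, since $\xi_j^2=1$. At the measured point, the definition of $\rho$ gives

$$v(t)\le\frac{\rho\,V_1(t)}{4D}\qquad(t\le1/\Gamma). \tag{A2}$$

**Extrapolation in time.** If $v(t_0)\le q\,t_0$, then for every $\mathbf S$ and $t$,

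$$V(t)\le B(t)\equiv4qxt\Big(1+\frac{t}{t_0}\Big)+2q^2\Big(\frac{t^2}{t_0^2}+\frac{t}{t_0}+\frac{\Lambda t}{4}\Big). \tag{A3}$$

To prove this, note that $h/t=2\int_0^t(1-u/t)e^{-\lambda u}du$ increases with $t$, while $h/t^2$ does not increase. Hence $v(t)\le qt\max(1,t/t_0)$. Together with $V_1\le4xv$, this gives the first term.

For the second term, we use $h(2\lambda,t)\le\min(t^2,t/\lambda)$ and $h(\lambda,t_0)\ge t_0^2/(1+\lambda t_0/2)$. The latter is equivalent to $e^{-y}\ge(2-y)/(2+y)$ for $y=\lambda t_0\ge0$. For $\lambda\le\Lambda$, these give

$$\frac{h(2\lambda,t)}{h(\lambda,t_0)^2}\le\frac{(1+\lambda t_0+\lambda^2t_0^2/4)\min(t^2,t/\lambda)}{t_0^4}\le\frac{t^2+tt_0+\Lambda tt_0^2/4}{t_0^4}.$$

By Cauchy–Schwarz, $h(\lambda_i+\lambda_j,t)^2\le h(2\lambda_i,t)\,h(2\lambda_j,t)$. Therefore

$$V_2\le2\Big(\sum_j|\mathbf f_j|^2\sqrt{h(2\lambda_j,t)}\Big)^2\le\frac{2v(t_0)^2}{t_0^4}\Big(t^2+tt_0+\frac{\Lambda tt_0^2}{4}\Big),$$

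which completes Eq. (A3).

**Eigenvalue bound.** Let $K_j$ be the operator with kernel $e^{-\lambda_j|u-w|}$ on $[0,t]$. Its norm is at most its largest row integral, so

$$\|K_j\|\le2\int_0^{t/2}e^{-\lambda_ju}\,du\le\frac{4h(\lambda_j,t)}{3t}.$$

The last step is Chebyshev's integral inequality for the non-increasing functions $1-u/t$ and $e^{-\lambda_ju}$ on $[0,t/2]$.

Let $Z_j=K_j^{1/2}W_j$ be Gaussian processes built from independent white noises $W_j$. Consider $Q=\sum_{ij}b_{ij}\int_0^tZ_iZ_j$, with symmetric coefficients $|b_{ij}|\le|\mathbf f_i||\mathbf f_j|$. As a quadratic form on square-integrable $W_j$, it satisfies

$$|Q|\le\Big(\sum_j|\mathbf f_j|\,\|K_j\|^{1/2}\|W_j\|\Big)^2\le\sum_j|\mathbf f_j|^2\|K_j\|\;\sum_j\|W_j\|^2.$$

Its eigenvalues $c_n$ therefore obey

$$|c_n|\le\frac{4v(t)}{3t}. \tag{A4}$$

**From decay to linewidth.** If $a,b\ge0$ and $t<1/(a+b)$, then $at+b^2t^2<1$. A bound $H\ge\exp(-at-b^2t^2)$ on this interval thus implies a linewidth of at most $a+b$. The lower bounds in Eqs. (6) and (7) follow from $H\le e^{-\Gamma_0t}$.

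## Appendix B: Gaussian noise

We use the eigenfunction method of Kac and Siegert [18]. Expand $\mathbf F$ on $[0,t]$ in a complete orthonormal eigenbasis of its covariance. The eigenvalues $c_n\ge0$ are those of $Q$ with $b_{ij}=\mathbf f_i\cdot\mathbf f_j$, and we call the largest $c_1$.

Let $s_n$ be the components of the constant function $\mathbf S$. Then $\phi=\sum_n(s_n+\sqrt{c_n}\,Y_n)^2$, with independent standard normal $Y_n$. Gaussian integration gives

$$\langle e^{i\phi}\rangle=\prod_n(1-2ic_n)^{-1/2}\exp\frac{is_n^2}{1-2ic_n}, \tag{B1}$$

$$-\ln|\langle e^{i\phi}\rangle|^2=\sum_n\Big[\tfrac12\ln(1+4c_n^2)+\frac{4s_n^2c_n}{1+4c_n^2}\Big]. \tag{B2}$$

The second term is non-negative and vanishes at $\mathbf S=0$, so the vertex is optimal. Since $V_1=4\sum s_n^2c_n$ and $V_2=2\sum c_n^2$, we also have

$$\frac{V}{1+4c_1^2}\le-\ln|\langle e^{i\phi}\rangle|^2\le V. \tag{B3}$$

Now take the measured point at $t_0=1/\Gamma$, and put $z=1+4c_1^2$. Equations (4) and (B2) give $\frac12\ln z+V_1/z\le1$, so

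$$V_1\le z\big(1-\tfrac12\ln z\big)\le\min\big(e/2,\;1+2c_1^2\big).$$

The two upper bounds are the maximum of this concave function and its tangent at $z=1$.

The first bound, with Eqs. (A2) and (A4), gives $c_1\le\eta V_1/3\le e\eta/6$. The second then gives $V_1\le1+e^2\eta^2/18\le1+\eta^2/2$. By Eq. (A2), we may take $q=\eta'/4$. Equations (A3) and (B3) now yield Eq. (5), and setting $x=0$ yields Eq. (6).

**Tightness.** Take $\Gamma_0=0$, $\eta\ll1$, and one source of amplitude $f$ along $\mathbf n$, so that $\rho=1$.

- For $\lambda=\Lambda$, the choice $(8Df^2+2f^4)/\Lambda=\Gamma$ satisfies Eq. (4). When $\eta^2\Lambda\ll\Gamma$, Eq. (B3) gives $\Gamma_*\simeq2f^4/\Lambda\simeq\eta^2\Lambda/32$. This equals the last term of Eq. (6).
- For $\lambda\to0$, the choice $4Df^2+2f^4=\Gamma^2$ satisfies Eq. (4). At the vertex $H=(1+4f^4t^2)^{-1/2}$, so $\Gamma_*\simeq\eta\Gamma/(2\sqrt{e^2-1})=0.198\,\eta\Gamma$. The first term of Eq. (6) is $0.354\,\eta\Gamma$.

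## Appendix C: Discrete charge traps

For non-Gaussian noise, high coherence does not by itself imply a small phase variance. We obtain this implication from a fourth-moment bound, using the Gaussian comparison familiar from Khintchine's inequality.

The centred phase is

$$\delta\phi=2\sum_j(\mathbf S\cdot\mathbf f_j)\int_0^t\xi_j+\sum_{i\ne j}(\mathbf f_i\cdot\mathbf f_j)\int_0^t\xi_i\xi_j.$$

Define $G$ by replacing each coefficient with its absolute value, and each $\xi_j$ with $Z_j$. Terms involving different sets of sources are uncorrelated, so $G$ has mean zero and the same variance $V$.

In the expansion of $\langle\delta\phi^4\rangle$, each average factorises over traps, and each trap occurs at most four times. Its odd moments vanish, and its two-point function equals that of $Z_j$. For ordered times, its four-point function is $e^{-\lambda_j(u_2-u_1)}e^{-\lambda_j(u_4-u_3)}$, one of the three positive Wick terms of $Z_j$. Comparing term by term gives $\langle\delta\phi^4\rangle\le\langle G^4\rangle$.

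Diagonalising the quadratic part gives $G=\sum_n[a_nY_n+c_n(Y_n^2-1)]$, where the $c_n$ obey Eq. (A4). Thus $V=\sum_n(a_n^2+2c_n^2)$ and $\langle G^4\rangle=3V^2+k$, with

$$k=48\sum_nc_n^2(a_n^2+c_n^2)\le\min\big(12V^2,\;48V\max_nc_n^2\big).$$

Let $\phi'$ be an independent copy of $\phi$. From $\cos y\le1-y^2/2+y^4/24$, we obtain

$$|\langle e^{i\phi}\rangle|^2=\langle\cos(\phi-\phi')\rangle\le1-V+\frac{V^2}{2}+\frac{k}{12}. \tag{C1}$$

At the measured point, $V(t)$ is continuous and $V(0)=0$. We bound it in two steps.

1. For $\Gamma t\le1/6$, use $k\le12V^2$. If $V=1/4$, the right side of Eq. (C1) is at most $27/32<e^{-1/6}$, which contradicts Eq. (4). Hence $V<1/4$ throughout this interval.
2. For $1/6\le\Gamma t\le1/2$, Eqs. (A2) and (A4) give $|c_n|\le\eta V/(3\Gamma t)\le2\eta V$. Thus $k/12\le16\eta^2V^3$. If $V=2/3$ and $\eta\le0.1$, the right side of Eq. (C1) is at most $0.603<e^{-1/2}$, again a contradiction. Hence $V<2/3$.

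With $t_0=1/(2\Gamma)$, Eq. (A2) therefore allows $q=\eta/3$. At the vertex, Eq. (A3) becomes

$$B=\frac{2\eta^2}{9}\Big(4\Gamma^2t^2+2\Gamma t+\frac{\Lambda t}{4}\Big).$$

Finally, $\cos y\ge1-y^2/2$ gives $|\langle e^{i\phi}\rangle|^2\ge1-B$, and $1-B\ge e^{-1.6B}$ whenever $1.6B\le1$. The last step of Appendix A applies with $a=\Gamma_0+\eta^2(0.72\,\Gamma+0.09\,\Lambda)$ and $b=1.2\,\eta\Gamma$. This proves Eq. (7).

## Appendix D: Depth from the line shape

When spectral diffusion dominates, the excitation line is the distribution of $x=|\mathbf S|^2$. Let $\mathbf S$ be Gaussian, with means $m_i$ and variances $w_i$ along its principal axes. The first three cumulants of $x$ are

$$D=\sum_i(w_i+m_i^2),\qquad \sigma^2=\sum_i(2w_i^2+4m_i^2w_i),\qquad s\sigma^3=\sum_i(8w_i^3+24m_i^2w_i^2).$$

We have $(2w_i^2)^2=\frac12\,w_i\cdot8w_i^3$ and $(4m_i^2w_i)^2=\frac23\,m_i^2\cdot24m_i^2w_i^2$. Cauchy–Schwarz then gives $\sigma^4\le\frac23D\,s\sigma^3$, which is Eq. (8).

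For $w_1=w_2=\bar x/2$, the first two cumulants give $\sigma^2=\bar x(2D-\bar x)$, and hence Eq. (9).

## Appendix E: Heralding at the blue edge

For $t\gg1/\lambda_j$, we have $h\to2t/\lambda$. For isotropic noise, Eq. (A1) then makes $V$ proportional to $t$, with a slope linear in $x$. The $c_n$ are at most of order $\eta$. Up to relative corrections of order $\eta^2$, Eqs. (B1) and (B3) therefore give the Lorentzian line

$$L_x(u)=\frac1\pi\,\frac{a_0+\kappa x}{(u-x)^2+(a_0+\kappa x)^2},\qquad a_0=\Gamma_*/2.$$

Here $u$ is the red detuning from the line of an emitter at the vertex. Matching the width at $x=D$ fixes $\kappa$ and gives Eq. (10).

A weak check at $u=0$ succeeds with probability proportional to $L_x(0)$. The heralded line is thus proportional to $\langle L_x(0)L_x(u)\rangle$, averaged over the density $e^{-x/\bar x}/\bar x$. It follows that

$$\Gamma_{\rm edge}=\frac{\langle L_x(0)\rangle}{\pi\langle L_x(0)^2\rangle}.$$

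For the numerator, splitting the integral of the $\kappa$ term at $x=\bar x$ gives

$$\langle L_x(0)\rangle\le\frac1{\pi\bar x}\int_0^\infty e^{-x/\bar x}\,\frac{a_0+\kappa x}{x^2+a_0^2}\,dx\le\frac1{2\bar x}\Big(1+\frac{2\kappa\ell}{\pi}\Big).$$

For the denominator, the triangle inequality gives $x^2+(a_0+\kappa x)^2\le(1+\kappa)^2(x^2+a_0^2)$. Using also $e^{-x/\bar x}\ge1-x/\bar x$, we find

$$\pi\langle L_x(0)^2\rangle\ge\frac{1}{\pi\bar x(1+\kappa)^4}\int_0^\infty\frac{(1-x/\bar x)\,a_0^2}{(x^2+a_0^2)^2}\,dx=\frac{1-2a_0/(\pi\bar x)}{4a_0\bar x\,(1+\kappa)^4}.$$

The ratio of these two bounds is Eq. (11).

For laser-induced diffusion, we apply the Ornstein–Uhlenbeck model of Ref. [4] to the field. One pulse maps $\mathbf S$ to $e^{-A}\mathbf S+\sqrt{1-e^{-2A}}\,\mathbf S'$, where $\mathbf S'$ is an independent sample of the centred distribution. The mean depth becomes $e^{-2A}x+(1-e^{-2A})\bar x\le x+2A\bar x$.
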